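\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Ql}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\title{\textbf{A complete classification of periodic Grover walks on Cayley graphs over groups without small prime divisors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

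\begin{document}
\maketitle

\begin{abstract}
We classify the connected Cayley graphs with a periodic Grover walk, in every valency, over all finite groups $\Gamma$ whose order has no prime divisor below an absolute constant. The graph $\cay(\Gamma,S)$ is periodic if and only if $S$ is a disjoint union $gH\cup Hg^{-1}$, where $H$ is a subgroup and each product $HH^gH^{g^2}\cdots H^{g^t}$ is again a subgroup. There are no exceptional graphs, and we determine the spectrum and the period. The result applies to all vertex-transitive graphs of order $p^a$ with $p$ a large prime. Over an arbitrary group of odd order, the same criterion holds for every connection set of the form $gH\cup Hg^{-1}$, and for every connection set outside the blow-ups of graphs of bounded valency. The main new tool is a resultant inequality that detects two subgroups which fail to permute.
\end{abstract}

\section{Introduction}
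A basic problem about the Grover walk is to decide on which graphs it is periodic. Higuchi, Konno, Sato and Segawa~\cite{hkss2} answered this for complete, complete bipartite and strongly regular graphs, and Yoshie~\cite{yoshie1} studied distance-regular graphs. Other work fixes the period: odd periods~\cite{yoshie2}, twice an odd number for regular graphs~\cite{ksy}, and period six~\cite{kubota}. Among Cayley graphs, the periodic unitary and quadratic unitary Cayley graphs are known~\cite{bb1,bb2}.

On a Cayley graph, perfect state transfer forces periodicity. Bhakta, Bhattacharjya and Cao~\cite{bbc} used this to classify perfect state transfer over dihedral groups. Bhakta and Bhattacharjya~\cite{bb3} then treated abelian groups, and showed that over any group the valency must be $1$, $2$ or $4$. Periodic Cayley graphs form a much larger class, containing twin-free graphs of arbitrarily large valency. In this paper we determine them for a class of groups on which no structural condition is imposed: the nilpotency class, the derived length and the degrees of the irreducible representations are all unbounded (see Theorem~\ref{main}).

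\subsection{Grover walk}
Let $G$ be a finite, simple, connected, $k$-regular graph with adjacency matrix $A$. The \emph{transition matrix} $U$ of the Grover walk is indexed by the arcs of $G$, and is given by
\[
U_{(x,y),(z,w)}=\tfrac2k\,\delta_{x,w}-\delta_{x,w}\,\delta_{y,z}.
\]
We call $G$ \emph{periodic} if $U^\tau=I$ for some $\tau\ge1$, and the least such $\tau$ is its \emph{period}. The \emph{discriminant} of $G$ is $P=\frac1kA$.

\begin{theorem}[\cite{hkss1}]\label{mapping}
Apart from possible additional eigenvalues $\pm1$, the eigenvalues of $U$ are the numbers $e^{\pm\mathbf i\arccos\mu}$, where $\mu$ runs over the eigenvalues of $P$.
\end{theorem}

\subsection{Main results}
Throughout, $\Gamma$ is a nontrivial finite group and $S=S^{-1}\subseteq\Gamma\setminus\{1\}$ generates $\Gamma$. In $\cay(\Gamma,S)$, the vertices $x$ and $y$ are adjacent when $xy^{-1}\in S$. Given $g\in\Gamma$ and $H\le\Gamma$, we write
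\[
H_i=g^{-i}Hg^i,\qquad L_0=\{1\},\qquad L_t=H_0H_1\cdots H_{t-1}\quad(t\ge1).
\]

\begin{defi}
The set $S$ is of \emph{shift type} if it is a disjoint union $gH\cup Hg^{-1}$, where $g\in\Gamma$, $H\le\Gamma$, and $L_t$ is a subgroup for every $t$.
\end{defi}

\begin{theorem}\label{main}
There is an absolute constant $p_0$ with the following property. If $|\Gamma|$ has no prime divisor less than $p_0$, then $\cay(\Gamma,S)$ is periodic if and only if $S$ is of shift type.
\end{theorem}

The central step is the next theorem, which involves no unspecified constant.

\begin{theorem}\label{twocosets}
Let $S$ be a disjoint union $gH\cup Hg^{-1}$, where $H\le\Gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|\Gamma|$ is odd, then $\cay(\Gamma,S)$ is periodic if and only if every $L_t$ is a subgroup.
\item If $|\Gamma|$ is arbitrary, $\cay(\Gamma,S)$ is periodic, and $r$ is the least index for which $L_r$ is not a subgroup, then $|\langle L_r\rangle|<4|L_r|$.
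\end{enumerate}
\end{theorem}

Let $T=\{x\in\Gamma:xS=S\}$. Two vertices are \emph{twins}, that is, they have the same neighbours, exactly when they lie in the same coset $Ty$. We call $|S|/|T|$ the \emph{reduced valency}. It is the valency of the graph obtained by identifying twins.

\begin{theorem}\label{odd}
There is an absolute constant $k_0$ with the following property. If $|\Gamma|$ is odd and the reduced valency exceeds $k_0$, then $\cay(\Gamma,S)$ is periodic if and only if $S$ is of shift type.
\end{theorem}

We also compute the spectrum and the period of each graph in the classification.

\begin{proposition}\label{period}
Let $S$ be of shift type in any finite group $\Gamma$, and let $s$ be the least index with $L_s=L_{s+1}$. Then $L_s$ is normal, and $\Gamma/L_s$ is cyclic, of order $n$ say. The eigenvalues of $P$ are listed in Table~\ref{spec}. The graph is periodic, with period $n$ if $H=\{1\}$, and period $\lcm\bigl(n,\,2\lcm(1,\dots,s+1)\bigr)$ otherwise.
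\end{proposition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccc}
\hline
Eigenvalue & Range & Multiplicity\\
\hline
$\cos\frac{2\pi j}{n}$ & $0\le j<n$ & $1$\\
$\cos\frac{\pi j}{t+1}$ & $1\le j\le t\le s$ & $m_t=|\Gamma|\bigl(|L_{t-1}|^{-1}-2|L_t|^{-1}+|L_{t+1}|^{-1}\bigr)$\\
\hline
\end{tabular}
\caption{The spectrum of $P$ for a connection set of shift type. Multiplicities of equal entries are added.}
\label{spec}
\end{table}

The classification extends beyond Cayley graphs.

\begin{corollary}\label{vt}
Let $G$ be a connected vertex-transitive graph of order $p^a$, where $p\ge p_0$ is prime and $a\ge1$. Let $\Gamma$ be a Sylow $p$-subgroup of $\operatorname{Aut}(G)$, and fix a vertex $o$. Then $G$ is periodic if and only if $\{x\in\Gamma:o^x\text{ is adjacent to }o\}$ is of shift type.
\end{corollary}

If $H$ is normal, a set of shift type gives the lexicographic product of a cycle with an independent set. Non-normal subgroups give further graphs. For example, let $q,n\ge3$ be odd, let $\Gamma=\Zl_q\wr\Zl_n$, let $H$ be one coordinate of the base group, and let $g$ generate $\Zl_n$. The resulting graph is twin-free, of valency $2q$ and period $2\lcm(1,\dots,n+1)$. The spectra of such lamplighter graphs are known~\cite{gz,ds,gln}, and Proposition~\ref{period} extends that calculation. The substance of our theorems is the converse.

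Some hypothesis is needed in Theorems~\ref{main} and~\ref{odd}. The Hamming graph $\cay(\Zl_3^3,\{\pm e_1,\pm e_2,\pm e_3\})$ is periodic, although its connection set contains no coset of size three. Our proof does not give numerical values for $p_0$ and $k_0$. We do not classify the periodic Cayley graphs over groups of even order, nor those of reduced valency at most $k_0$ when $|\Gamma|$ has a small prime divisor.

Section~2 collects facts about eigenvalues and about groups of odd order. Section~3 proves Proposition~\ref{period} and Theorem~\ref{twocosets}. Section~4 reduces a general connection set to two cosets, by separate arguments for large and small reduced valency, and completes the classification.

\section{Spectral and group-theoretic preliminaries}
\subsection{The group algebra}
We let $\Rl\Gamma$ act on itself by left multiplication, with $\Gamma$ as an orthonormal basis. For $a=\sum a_xx$, the adjoint is $a^*=\sum a_xx^{-1}$. We write $\tr a$ and $\rk a$ for the trace and the rank of $a$, \emph{each divided by $|\Gamma|$}. Thus $\tr a=a_1$. Put $\|a\|_2^2=\tr(a^*a)=\sum a_x^2$, and let $\|a\|$ be the operator norm.

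For $Y\subseteq\Gamma$, let $\widehat Y=\sum_{y\in Y}y$. For a subgroup $H$, the element $e_H=\widehat H/|H|$ is the orthogonal projection onto the vectors fixed by $H$. For subgroups $H$ and $K$,
\begin{equation}\label{angle}
\|e_He_K\|_2^2=\tr(e_He_K)=\frac{|H\cap K|}{|H||K|}=\frac1{|HK|}.
\end{equation}
The projections $e_H$ and $e_K$ commute exactly when $HK$ is a subgroup, and then $e_He_K=e_{HK}$. Finally, set
\[
\ell=|S|/2\qquad\text{and}\qquad B=\widehat S/\ell=2P,\qquad\text{so that}\qquad\|B\|_2^2=2/\ell .
\]

\begin{lemma}\label{integral}
The graph $\cay(\Gamma,S)$ is periodic if and only if every eigenvalue of $B$ is an algebraic integer. In that case:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rk f(B)\le\|f(B)\|_2^2$ for every $f\in\Zl[x]$;
\item $\frac32\rk(B^3-B)\le 2/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $B$ is rational, so conjugate eigenvalues have equal multiplicities. All eigenvalues lie in $[-2,2]$. By Kronecker's theorem, they are algebraic integers exactly when each has the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. Theorem~\ref{mapping} now gives the equivalence.

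Part (i) is the trace--rank inequality of~\cite[Section~2.2]{bb3}: the product of the nonzero eigenvalues of $f(B)$ is a nonzero integer, so their squares have mean at least $1$.

For (ii), let $\theta=\zeta+\zeta^{-1}$, and let $m$ be the order of $\zeta^2$. The mean of the conjugates of $\theta^2$ is $2+2\mu(m)/\varphi(m)$, where $\mu$ and $\varphi$ are the functions of M\"obius and Euler. This is at least $\frac32$ unless $m\in\{2,3\}$, that is, unless $\theta\in\{0,\pm1\}$. Now sum over the eigenvalues.
\end{proof}

\subsection{Groups of odd order}
We use the Feit--Thompson theorem~\cite{ft} that groups of odd order are solvable.

\begin{lemma}\label{oddfacts}
Let $\Gamma$ have odd order.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N\le\Gamma$ and $g^{-1}\in NgN$, then $g\in N$.
\item If $L,L'\le\Gamma$, then each eigenvalue of $e_Le_{L'}e_L$ in $(0,1)$ has multiplicity at least $6$ on $\Rl\Gamma$.
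\item If $\Gamma$ is transitive on $\Omega$ and $L\le\Gamma$ is intransitive, then each $L$-orbit has at most $|\Omega|/2$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $\Gamma$-orbit of the pair $(N,gN)$ has odd size, and by hypothesis it is closed under swapping the two coordinates. So the swap has a fixed point, and $gN=N$.

(ii) In a representation of degree one, $e_Le_{L'}e_L$ acts as $0$ or $1$. The eigenvalue therefore occurs in an irreducible representation $\pi$ of degree at least $3$, and also in $\overline\pi$. By Burnside's theorem on groups of odd order, $\overline\pi$ is not equivalent to $\pi$. Each of them occurs at least three times in the regular representation.

(iii) We use induction on $|\Omega|$, and we may assume that the action is faithful. Let $O$ be an $L$-orbit. Suppose first that $\Gamma$ has a nontrivial block system. Then $|O|/|\Omega|$ is the proportion of blocks that meet $O$, multiplied by the proportion of one such block that lies in $O$. Each factor is the density of an orbit of a subgroup in a smaller transitive action of a group of odd order. One factor is less than $1$, and so it is at most $\frac12$.

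Now let $\Gamma$ be primitive. Being solvable, it is an affine group on $\Omega=V=\mathbb F_p^d$ containing the translation group $V$. We may replace $\Gamma$ by $VL$, and by the first case we may assume that $VL$ is still primitive. Then $L$ acts irreducibly on $V$ by conjugation. As $L$ is intransitive, $L\cap V$ is trivial, so this action is faithful.

The case $L=\{1\}$ is clear. Otherwise, take a minimal normal subgroup $J$ of $L$. It has prime power order, and it centralizes no nonzero translation, so its order is prime to $p$. Hence $J$ fixes a point of $\Omega$, and this point is unique. Thus $L$ fixes it too, and we take it as the origin. If $O\ne\{0\}$, then $-O$ is an orbit, and $-O\ne O$ because $|O|$ is odd. The bound follows.
\end{proof}

\section{Characterization for periodicity}
In this section $S$ is a disjoint union $gH\cup Hg^{-1}$. Then
\[
B=v+v^*,\qquad\text{where}\quad v=ge_H\quad\text{and}\quad v^t=g^te_{H_{t-1}}\cdots e_{H_1}e_{H_0}.
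\]

\subsection{Families exhibiting periodicity}
\begin{proof}[\textbf{Proof of Proposition~\ref{period}}]
We have $H\le L_s$ and $g^{-1}L_sg\subseteq L_{s+1}=L_s$. Since $\Gamma=\langle g,H\rangle$, the subgroup $L_s$ is normal, $\Gamma/L_s$ is generated by $g$, and $L_t=L_s$ for $t\ge s$.

Each power $v^t=g^te_{L_t}$ is a partial isometry of rank $|\Gamma|/|L_t|$. By a theorem of Halmos and Wallen~\cite{hw}, a complex matrix whose powers are all partial isometries is unitarily equivalent to a direct sum of a unitary matrix and nilpotent Jordan blocks. The unitary summand of $v$ lives on the range of $e_{L_s}$, where $v$ acts as a cyclic permutation of order $n$. The ranks of the powers of $v$ show that there are $m_t$ Jordan blocks of size $t$. Each of these contributes to $B$ the adjacency matrix of a path on $t$ vertices. This gives Table~\ref{spec}.

For $1\le t\le s$ we have $|L_t|\ge2|L_{t-1}|$, and hence $m_t>0$. The period now follows from Theorem~\ref{mapping}. When $H=\{1\}$, the graph is the cycle $C_n$.
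\end{proof}

\subsection{The first product that is not a subgroup}
Suppose now that some $L_t$ is not a subgroup, and let $r\ge2$ be the least such index. Put
\[
L=L_{r-1},\qquad L'=g^{-1}Lg,\qquad J=g^{-1}L_{r-2}g,\qquad N=\langle L,L'\rangle .
\]
These are subgroups, with $L=H_0J$ and $L'=JH_{r-1}$. So $LL'=L_r$ and $N=\langle L_r\rangle$.

On the space $\cH=e_L\Rl\Gamma$, consider the operators
\[
M=e_Lge_L,\qquad X=M+M^*,\qquad D=I-M^*M,\qquad\text{and note that}\quad M^*M=e_Le_{L'}e_L .
\]
Write $\cH=\cK\oplus\cD$, where $\cK=\ker D$ and $\cD$ is the range of $D$. Then $\cK=e_N\Rl\Gamma$, which has dimension $\kappa=[\Gamma:N]$. With respect to this decomposition, write
\[
X=\begin{pmatrix}X_0&C^*\\C&X_1\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\0&D_1\end{pmatrix}.
\]

Let $\gamma=\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues in $(0,1)$ of $e_Le_{L'}e_L$ on $\Rl N$. There is at least one, because $e_L$ and $e_{L'}$ do not commute. The eigenvalue $1$ is simple on $\Rl N$, and $\Rl\Gamma$ is a sum of $\kappa$ copies of $\Rl N$. Using \eqref{angle}, we obtain
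\begin{equation}\label{zdelta}
z:=\sum_j\gamma_j=\frac{|N|}{|L_r|}-1,\qquad \det D_1=\Delta^\kappa,\quad\text{where}\quad\Delta:=\prod_j(1-\gamma_j)\in(0,1).
\end{equation}

Let $u_j$ be the characteristic polynomial of the path on $j$ vertices, with $u_0=1$. Thus $u_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$.

\begin{lemma}\label{chi}
There is a $B$-invariant subspace of $\Rl\Gamma$, defined over $\Ql$ and containing $\cH$, on which $B$ has characteristic polynomial
\[
\chi(x)=u_{r-1}(x)^{\dim\cD}\,\det\Bigl(xI-X-\frac{u_{r-2}(x)}{u_{r-1}(x)}\,D\Bigr).
\]
\end{lemma}
\begin{proof}
Let $f\in\cH$. Then $e_{H_j}f=f$ for $0\le j\le r-2$, which gives
\[
vg^jf=g^{j+1}f\quad(0\le j\le r-2),\qquad v^*g^jf=g^{j-1}f\quad(1\le j\le r-1).
\]
Both $f$ and $g^{-1}f$ are fixed by $J$. Therefore
\[
v^*f=e_He_Jg^{-1}f=M^*f,\qquad vg^{r-1}f=g^re_{H_{r-1}}e_Jf=g^re_{L'}f=g^{r-1}Mf .
\]
Define $d_j(f)=g^{j-1}(gf-Mf)$ for $1\le j\le r-1$, and $d_r(f)=0$. The preceding formulas show that
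\[
vf=Mf+d_1(f),\qquad v\,d_j(f)=d_{j+1}(f),\qquad v^*d_1(f)=Df,\qquad v^*d_j(f)=d_{j-1}(f)\quad(2\le j\le r-1).
\]

Since $d_1(f)=(1-e_L)gf$, we have $d_1(f)\perp\cH$ and $\|d_j(f)\|_2^2=\langle Df,f\rangle$ for $j<r$. So these maps $d_j$ vanish on $\cK$ and are injective on $\cD$. As $v^*\cH\subseteq\cH$, the vector $d_j(f)=v^{j-1}d_1(f)$ is orthogonal to $\cH$. For $i<j$ we also have $\langle d_j(f),d_i(f')\rangle=\langle d_{j-i}(f),Df'\rangle=0$.

Thus $\cH\oplus d_1(\cD)\oplus\cdots\oplus d_{r-1}(\cD)$ is an orthogonal sum, and it is invariant under $B=v+v^*$. The matrix of $B$ on it is block tridiagonal. Its first diagonal block is $X$, the two blocks joining $\cH$ to $d_1(\cD)$ have product $D$, and the remainder consists of $\dim\cD$ copies of the path on $r-1$ vertices. Taking the Schur complement of this remainder gives the formula.
\end{proof}

We shall bound the resultant of $u_{r-1}$ with $\chi$, after removing their common roots. The roots of $u_{r-1}$ are the numbers $\xi=2\cos(\pi j/r)$ with $0<j<r$, and they satisfy
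\begin{equation}\label{roots}
u_{r-2}(\xi)=\pm1,\qquad w_\xi:=\frac{u_{r-1}'(\xi)}{u_{r-2}(\xi)}=\frac{2r}{4-\xi^2}.
\end{equation}
Choose an orthonormal basis $f_1,\dots,f_\kappa$ of $\cK$ with $X_0f_i=b_if_i$. Here $|b_i|\le2$. Define
\[
\beta_i=\begin{cases}|u_{r-1}(b_i)|&\text{if }u_{r-1}(b_i)\ne0,\\[2pt]
1+w_{b_i}\|Cf_i\|_2^2/(1-\gamma)&\text{if }u_{r-1}(b_i)=0.\end{cases}
\]

\begin{lemma}\label{resultant}
Suppose that $\cay(\Gamma,S)$ is periodic. Then $g\notin N$. Moreover, if the geometric mean of $\beta_1,\dots,\beta_\kappa$ is at most $\Theta/(1-\gamma)$, then
\begin{equation}\label{key}
(r-1)z-\gamma\le\log\Theta .
\end{equation}
\end{lemma}
\begin{proof}
By Lemmas~\ref{integral} and~\ref{chi}, $\chi$ is a monic polynomial in $\Zl[x]$. Fix a root $\xi$ of $u_{r-1}$, and put $x=\xi+t$. Let $Y=xI-X_1-(u_{r-2}(x)/u_{r-1}(x))D_1$. By \eqref{roots}, as $t\to0$,
\[
u_{r-1}(x)^{\dim\cD}\det Y\longrightarrow\pm\Delta^\kappa,\qquad Y^{-1}=-tw_\xi D_1^{-1}+O(t^2).
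\]
The Schur complement of $Y$ in the matrix of Lemma~\ref{chi} is therefore
\[
xI-X_0-C^*Y^{-1}C=(\xi I-X_0)+t\bigl(I+w_\xi C^*D_1^{-1}C\bigr)+O(t^2).
\]
Let $Z_\xi$ be the compression of the positive definite operator $I+w_\xi C^*D_1^{-1}C$ to $\ker(\xi I-X_0)$. We set $\det Z_\xi=1$ if this kernel is zero. Comparing the terms of lowest order in $t$, we find
\begin{equation}\label{limit}
\lim_{x\to\xi}\frac{\chi(x)}{\det(xI-X_0)}=\pm\Delta^\kappa\det Z_\xi\ne0 .
\end{equation}

If $g\in N$, then $N=\Gamma$, $\kappa=1$ and $X_0=2$. By \eqref{limit}, the integer polynomials $\chi(x)/(x-2)$ and $u_{r-1}(x)$ then have resultant $\pm\Delta^{r-1}$. This is impossible, since $0<\Delta<1$. Hence $g\notin N$.

By \eqref{limit}, each $\xi$ has the same multiplicity $\nu_\xi$ in $\chi$ as in $\det(xI-X_0)$. The polynomial $\chi_0=\chi/\prod_\xi(x-\xi)^{\nu_\xi}$ lies in $\Zl[x]$ and is coprime to $u_{r-1}$. Their resultant is a nonzero integer, and so
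\[
1\le\prod_\xi|\chi_0(\xi)|=\Delta^{\kappa(r-1)}\prod_{i:\,u_{r-1}(b_i)\ne0}|u_{r-1}(b_i)|\ \prod_\xi\det Z_\xi\ \le\ \Delta^{\kappa(r-1)}\prod_{i=1}^\kappa\beta_i .
\]
The last step uses Hadamard's inequality and $D_1\ge(1-\gamma)I$. Taking $\kappa$-th roots gives $1\le\Theta\,\Delta^{r-1}/(1-\gamma)$. Finally, $\Delta\le e^{-z}$ and $\Delta/(1-\gamma)\le e^{-(z-\gamma)}$, which yields \eqref{key}.
\end{proof}

\begin{lemma}\label{theta}
In Lemma~\ref{resultant} we may take $\Theta=2r+1$. If $|\Gamma|$ is odd and $r\in\{2,3\}$, we may take $\Theta=2r-2$.
\end{lemma}
\begin{proof}
On $[-2,2]$ we have $|u_{r-1}|\le r$. Also $\|Cf_i\|_2^2=\|Xf_i\|_2^2-b_i^2\le4-b_i^2$. By \eqref{roots}, every $\beta_i$ is at most $(2r+1)/(1-\gamma)$.

Now let $|\Gamma|$ be odd and $r\in\{2,3\}$. Then $w_\xi=r-1$ for each root $\xi$. For $|b|\le2$ we have $|b|\le1+b^2/4$ and $|b^2-1|\le1+b^2/2$. Thus both cases in the definition of $\beta_i$ satisfy
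\begin{equation}\label{betabound}
\beta_i\le1+\frac{r-1}{1-\gamma}\Bigl(\|Cf_i\|_2^2+\frac{b_i^2}4\Bigr)=1+\frac{r-1}{1-\gamma}\Bigl(\|Xf_i\|_2^2-\frac{3b_i^2}4\Bigr).
\end{equation}

Put $e=e_N$, $e'=geg^{-1}$ and $y=\tr(ee')/\tr e\in[0,1]$. As $g\notin N$, Lemma~\ref{oddfacts}(i) shows that $1\notin NgNg$. Hence
\[
\tr(egeg)=0\qquad\text{and}\qquad\tr(eM^2e)=\tr(ege_Lg)=0 .
\]
Since $X_0=e(g+g^{-1})e$, the first identity shows that the mean of the numbers $b_i^2$ is $2y$. The second shows that $\|Xe\|_2^2=\|Me\|_2^2+\|M^*e\|_2^2$, where $\|Me\|_2^2=\tr e$.

The operator $MM^*$ has the same nonzero eigenvalues as $M^*M$, and its fixed space is $M\cK=g\cK$. Therefore $MM^*\le e'+\gamma(1-e')$, which gives $\|M^*e\|_2^2\le(y+\gamma(1-y))\tr e$. So the mean of $\|Xf_i\|_2^2-\frac34b_i^2$ is at most
\[
1+y+\gamma(1-y)-\tfrac32y\le1+\gamma .
\]
By \eqref{betabound}, the arithmetic mean of the $\beta_i$ is at most $(r+(r-2)\gamma)/(1-\gamma)\le(2r-2)/(1-\gamma)$. The same bound then holds for their geometric mean.
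\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{twocosets}}]
If every $L_t$ is a subgroup, the graph is periodic by Proposition~\ref{period}. Suppose that the graph is periodic and that $r$ is as above. Lemmas~\ref{resultant} and~\ref{theta} give $(r-1)z<1+\log(2r+1)$, and hence $z<3$. By \eqref{zdelta}, this proves (ii).

Let $|\Gamma|$ be odd. The group $L$ is intransitive on $N/L'$ and has an orbit of size $|L_r|/|L'|$. So $z\ge1$ by Lemma~\ref{oddfacts}(iii). Applying Lemma~\ref{oddfacts}(ii) to $N$ gives $\gamma\le z/6$. Thus the left side of \eqref{key} is at least $r-\frac76$. However,
\[
\tfrac56>\log2,\qquad \tfrac{11}6>\log4,\qquad\text{and}\qquad r-\tfrac76>\log(2r+1)\quad\text{for }r\ge4 .
\]
In every case this contradicts Lemma~\ref{theta}, and (i) follows.
\end{proof}

\section{Complete classification of periodicity}
It remains to show that a periodic connection set consists of two cosets.

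\subsection{Small reduced valency}
We first show that an element of $\Rl\Gamma$ with few terms is almost invertible. The proof is a finite version of Higman's leading-term argument for locally indicable groups~\cite{higman}; see also Linnell~\cite{linnell}.

\begin{lemma}\label{rank}
Let $m\ge1$ and $R\ge3$ be integers, and suppose that every prime divisor of $|\Gamma|$ exceeds $R^m$. If $0\ne a\in\Rl\Gamma$ has at most $m$ nonzero coefficients, then $\rk a\ge(1-2/R)^{m-1}$.
\end{lemma}
\begin{proof}
We use induction on $m$. A nonzero multiple of a group element is invertible, so let the support of $a$ have at least two elements. Multiplying $a$ by a group element does not change $\rk a$, and neither does passing to a subgroup that contains the support. So we may assume that the support contains $1$ and generates $\Gamma$.

As $\Gamma$ is solvable, there is a homomorphism $\phi$ onto $\Zl_q$ for some prime $q>R^m$, and $\phi$ is not constant on the support. By the pigeonhole principle, after multiplying $\phi$ by a unit, we can represent its values on the support by integers of absolute value less than $q/R$. Let $h_-<h_+$ be the extreme values, and put $w=h_+-h_-<2q/R$. Let $a_+$ be the part of $a$ supported where $\phi=h_+$, and let $V_j$ be the span of $\phi^{-1}(j)$.

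The restriction of $a$ to $V_0\oplus\cdots\oplus V_{q-1-w}$ maps into $V_{h_-}\oplus\cdots\oplus V_{q-1+h_-}$, and these $q$ spaces are distinct. It contains a block triangular submatrix with the $q-w$ diagonal blocks $a_+\colon V_j\to V_{j+h_+}$. Right translation shows that each block accounts for $1/q$ of the rank of $a_+$. Hence $\rk a\ge(1-w/q)\rk a_+$. Now apply the induction hypothesis to $a_+$.
\end{proof}

\begin{proposition}\label{small}
Let $k\ge2$ be an integer, put $m=k^3+k$, and suppose that every prime divisor of $|\Gamma|$ exceeds $(6m)^m$. If $\cay(\Gamma,S)$ is periodic and has reduced valency at most $k$, then $S$ is a disjoint union $gT\cup Tg^{-1}$ and $T$ is normal.
\end{proposition}
\begin{proof}
We have $TST=S$. For $x\in S$, the set $TxT$ consists of $[T:T\cap xTx^{-1}]$ cosets of $T$. This index is at most $k$ and divides $|\Gamma|$, so it equals $1$. Thus $T$ is normal.

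The discriminant of $\cay(\Gamma/T,S/T)$ has the same nonzero eigenvalues as $P$. So we may pass to this quotient and assume that $T=\{1\}$ and $|S|\le k$. The element $B^3-B$ has at most $m$ terms, and it is nonzero because $2$ is an eigenvalue of $B$. Lemma~\ref{rank} with $R=6m$ gives $\rk(B^3-B)>\frac23$. By Lemma~\ref{integral}(ii), $\ell<2$. Since $|\Gamma|$ is odd, $|S|$ is even, and hence $S=\{g,g^{-1}\}$.
\end{proof}

\subsection{Large reduced valency}
Here we use the non-abelian idempotent theorem, in the form proved by Sanders.

\begin{theorem}[{\cite[Theorem~1.2]{sanders}}]\label{sanders}
For each $c$ there is an integer $n(c)$ with the following property. Let $\Gamma$ be a finite group and $Y\subseteq\Gamma$. If the singular values of $\widehat Y$ on $\Rl\Gamma$ have sum at most $c|\Gamma|$, then $\widehat Y$ is a sum of at most $n(c)$ terms $\pm\widehat{xK}$, with $x\in\Gamma$ and $K\le\Gamma$.
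\end{theorem}

We also use Fekete's theorem~\cite{fekete}: on a compact interval of length less than $4$, some nonzero polynomial in $\Zl[x]$ has maximum modulus less than $1$.

\begin{proposition}\label{large}
There is a constant $k_0$ such that, if $|\Gamma|$ is odd and $\cay(\Gamma,S)$ is periodic with reduced valency greater than $k_0$, then $S$ is a disjoint union $gH\cup Hg^{-1}$ for some $H\le\Gamma$.
\end{proposition}
\begin{proof}
Take a sequence of periodic Cayley graphs of odd order whose reduced valencies tend to infinity. It suffices to prove the conclusion along a subsequence, so we pass to subsequences freely. All asymptotic notation refers to this sequence.

\medskip\noindent\textbf{Step 1: splitting $S$ into pieces.}
By Lemma~\ref{integral}(i), $\rk B\le2/\ell$. By the Cauchy--Schwarz inequality, the singular values of $\widehat S$ have sum at most $|\Gamma|\,\ell\,(\rk B)^{1/2}\|B\|_2\le2|\Gamma|$. Apply Theorem~\ref{sanders}, and average the resulting expression with its adjoint. This writes $\widehat S$ as a sum of boundedly many terms $\pm\frac12\widehat Y$, where each $Y$ is a coset and the list of terms is closed under inversion.

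Each coset $Y$ has a left group $YY^{-1}$ and a right group $Y^{-1}Y$. We may assume that every index $[K:K\cap K']$ among these groups is bounded or tends to infinity. We may also assume that the ratios of their orders converge in $[0,\infty]$. Call $K$ and $K'$ \emph{commensurable} if $K\cap K'$ has bounded index in both. For each commensurability class $a$, let $K_a$ be the intersection of its members. It has bounded index in each of them, and
\begin{equation}\label{apart}
|K_a\cap K_b|=o\bigl(\max\{|K_a|,|K_b|\}\bigr)\qquad(a\ne b).
\end{equation}

Let $\sigma_{ab}$ be the sum of the terms with left group in $a$ and right group in $b$. Then $\sigma_{ab}^*=\sigma_{ba}$, and $\sigma_{ab}$ is invariant under $K_a$ on the left and $K_b$ on the right. Its coefficients are bounded multiples of $\frac12$. Its support consists of boundedly many cosets $xK_b$, and also of boundedly many cosets $K_ax$. We call a nonzero $\sigma_{ab}$ a \emph{piece}, of \emph{size} $|K_b|\asymp|K_a|$, and we may assume that the set of indices of pieces is fixed. By \eqref{apart}, the supports of two pieces meet in a set that is negligible compared with the larger size.

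We claim that every piece has size $\asymp\ell$. For a piece of the largest order of magnitude, almost every point of its support lies in no other support, and hence lies in $S$. So all sizes are $O(\ell)$. Let $m$ be the smallest size, and let $\rho$ be the sum of the pieces of size $\asymp m$. Then $\|\rho\|_2^2\gtrsim m$ and $\|\rho\|=O(m)$, so $\rk\rho\ge\|\rho\|_2^2/\|\rho\|^2\gtrsim1/m$. Every other piece has $\rk\sigma_{ab}\le1/|K_b|=o(1/m)$. Thus $2/\ell\ge\rk\widehat S\gtrsim1/m$, which proves the claim.

Consequently, on each coset $xK_b$ in its support, $\sigma_{ab}$ agrees with $\widehat S$ at almost every point. It is therefore equal to $1$ there. Hence $\sigma_{ab}=\widehat{S_{ab}}$, where the sets $S_{ab}$ partition $S$. Number the classes that occur as $1,\dots,t$. If $t=1$, then $K_1\le T$ and the reduced valency is bounded. So $t\ge2$.

\medskip\noindent\textbf{Step 2: an auxiliary graph.}
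Let $\widetilde G$ be the graph on $\Gamma\times\{1,\dots,t\}$ in which $(x,a)$ and $(y,b)$ are adjacent when $xy^{-1}\in S_{ab}$. It has no loops, and $\Gamma$ acts on it by right translation. Let $\widetilde B$ be its adjacency matrix divided by $\ell$, and put $W=(|S_{ab}|/\ell)_{a,b}$. By the Perron--Frobenius theorem, $\|\widetilde B\|=\|W\|$.

We may assume that $W\to W_\infty$. The entries of the symmetric matrix $W_\infty$ sum to $2$. It has the same zero pattern as $W$, and in particular no zero row. Hence $\lambda:=\|W_\infty\|<2$.

Let $\omega=(\ell/|\Gamma|)\sum_\theta\theta^2\delta_\theta$, where $\theta$ runs over the eigenvalues of $B$ with multiplicity. Define $\widetilde\omega$ from $\widetilde B$ by the same formula. Both are measures of mass $2$ on $[-2,2]$.

For $j\ge2$, expand $\tr B^j$ into traces of products of the elements $\sigma_{ab}/\ell$. The products whose indices match cyclically sum to the trace of $\widetilde B^j$ divided by $|\Gamma|$. Every other trace has the form $\tr(Ze_{K_b}e_{K_c})$, with $b\ne c$ and $\|Z\|_2=O(\ell^{-1/2})$. By \eqref{angle} and \eqref{apart}, it is $o(1/\ell)$. So the moments of $\omega$ and $\widetilde\omega$ differ by $o(1)$. We may assume that both converge weakly to one measure $\omega_\infty$, which is supported in $[-\lambda,\lambda]$.

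Choose a nonzero $f\in\Zl[x]$ with $|f|<1$ on $[-\lambda,\lambda]$. For each $j\ge1$, Lemma~\ref{integral}(i) gives
\[
\ell\rk\bigl(Bf(B)\bigr)=\ell\rk\bigl(Bf(B)^j\bigr)\le\int f^{2j}\,d\omega\longrightarrow\int f^{2j}\,d\omega_\infty .
\]
Letting $j\to\infty$, we see that $\omega$ has mass $o(1)$ outside the nonzero roots of $f$. So the support $\Lambda$ of $\omega_\infty$ is a finite set of nonzero eigenvalues of $B$. It is closed under algebraic conjugation, because conjugate eigenvalues of $B$ have equal multiplicities.

\medskip\noindent\textbf{Step 3: the components of $\widetilde G$ are small.}
Call each set $K_by\times\{b\}$ a \emph{cell}. A cell is an independent set of $\asymp\ell$ twins, and it is adjacent to boundedly many cells. Let $h(x)=x\prod_{\theta\in\Lambda}(x-\theta)$, which has degree $d\ge2$. Since $\int(h/x)^2\,d\widetilde\omega\to0$, the squares of the entries of $h(\widetilde B)$ have sum $o(|\Gamma|/\ell)$.

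Suppose that two vertices are at distance $d$. Replacing the inner vertices of a shortest path by twins gives $\gtrsim\ell^{d-1}$ such paths. The corresponding entry of $h(\widetilde B)$ is therefore $\gtrsim1/\ell$. Replacing one end by its twins and translating gives $\gtrsim|\Gamma|\ell$ such entries, a contradiction. Hence each component of $\widetilde G$ consists of boundedly many cells.

The components lying over one irreducible block of $W$ are translates of each other, and there are $\gtrsim|\Gamma|/\ell$ of them. On such a component, $\widetilde B$ has the same nonzero eigenvalues as the matrix $F$ indexed by its cells, in which adjacent cells of sizes $n_1$ and $n_2$ have entry $\sqrt{n_1n_2}/\ell$ and all other entries vanish. We may assume that $F$ converges to an irreducible nonnegative symmetric matrix $F_\infty$ with the same zero pattern.

The nonzero eigenvalues of $F_\infty$ are atoms of $\omega_\infty$, so they lie in $\Lambda$. Eigenvectors of $W$ lift to eigenvectors of $\widetilde B$, so the nonzero eigenvalues of $W_\infty$ also lie in $\Lambda$.

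\medskip\noindent\textbf{Step 4: $\Lambda\subseteq\{1,-1\}$.}
First suppose that $W_\infty$ is reducible. Its blocks have Perron roots $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ in $\Lambda$, and $\lambda_1+\lambda_2\le2$. Write each element of $\Lambda$ as $2\cos(\pi j/n)$ with $j/n$ in lowest terms, and let $n\ge3$ be the largest denominator that occurs. By conjugation, $\lambda_1\ge2\cos(\pi/n)$. Also $\lambda_2\ge2\sin(\pi/2n)$. These two lower bounds have sum greater than $2$ when $n>3$. So $n=3$, as required.

Now suppose that $W_\infty$ is irreducible. Each nonzero $|S_{ab}|$ is a bounded integer multiple of both $|K_a|$ and $|K_b|$. So there are only finitely many possibilities for $W$, and we may assume that $W=W_\infty$. This rational matrix has algebraic integer eigenvalues, so its characteristic polynomial lies in $\Zl[x]$. Its trace is $0$ or $1$.

If the trace is $1$, then $\sum_{a,b}W_{ab}^2$ is an integer not exceeding $\frac32$, and so $\lambda\le1$. If the trace is $0$, then $\sum_{a<b}W_{ab}=1$, while $\sum_{a<b}W_{ab}^2$ is a positive integer. This forces
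\begin{equation}\label{finalW}
t=2,\qquad W=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
and again $\lambda\le1$. A nonzero algebraic integer with all its conjugates in $[-1,1]$ equals $\pm1$, so $\Lambda\subseteq\{1,-1\}$.

\medskip\noindent\textbf{Step 5: conclusion.}
Each matrix $F_\infty$ has trace zero and simple Perron root $1$. Its nonzero eigenvalues are therefore $1$ and $-1$, each occurring once. So it is bipartite, with an off-diagonal block of rank one. Thus every component of $\widetilde G$ is complete bipartite.

As $|\Gamma|$ is odd, no translation interchanges the two sides of a component. Hence two vertices of a component with the same second coordinate lie on the same side, and $W$ has zero diagonal. In a nonnegative symmetric matrix with zero diagonal, the Perron root is at most half the sum of the entries. Every block of $W_\infty$ has Perron root $1$, so there is only one block, and \eqref{finalW} holds.

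The side containing the vertex $(1,2)$ now has $\ell$ vertices. It equals $H\times\{2\}$, where $H$ is the subgroup $\{y:S_{12}y=S_{12}\}$. Since $|H|=\ell=|S_{12}|$, we obtain $S_{12}=gH$ for some $g$, and then $S_{21}=Hg^{-1}$.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[\textbf{Proof of Theorem~\ref{odd}}]
A set of shift type gives a periodic graph, by Proposition~\ref{period}. Conversely, take $k_0$ from Proposition~\ref{large}. If the graph is periodic, then $S$ is a disjoint union $gH\cup Hg^{-1}$, and Theorem~\ref{twocosets}(i) shows that every $L_t$ is a subgroup.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We may assume that $k_0\ge2$ is an integer. Put $m=k_0^3+k_0$ and $p_0=(6m)^m+1$. Then the hypothesis implies that $|\Gamma|$ is odd. Sufficiency is again Proposition~\ref{period}, so suppose that the graph is periodic. If its reduced valency exceeds $k_0$, apply Theorem~\ref{odd}. Otherwise, Proposition~\ref{small} shows that $S$ is a disjoint union $gT\cup Tg^{-1}$ with $T$ normal. In that case $L_t=T$ for all $t\ge1$, and $S$ is of shift type.
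\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{vt}}]
A Sylow $p$-subgroup of a transitive group of degree $p^a$ is transitive. Let $S$ be the set in the statement. Then $xy^{-1}\in S$ exactly when $o^x$ and $o^y$ are adjacent. So $\cay(\Gamma,S)$ is the lexicographic product of $G$ with an independent set, and it is connected. The two discriminants have the same nonzero eigenvalues. By Theorem~\ref{mapping}, one graph is periodic if and only if the other is. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
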